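\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\sP}{\textup{\#P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting unlabeled graphs by dissymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dissymmetry theorem that holds for all finite structures, and use it to show that the number of unlabeled graphs on $n$ vertices is in \#P, answering a question of Pak. A second dissymmetry theorem gives the generating function for unlabeled chordal graphs.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{unlabeled graph} on $n$ vertices is an orbit of the symmetric group $\S_n$ on the graphs with vertex set $[n]=\{1,\dots,n\}$. We write $u_n$ for the number of these orbits. Thus $u_3=4$, although there are eight graphs on $[3]$.

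The theory of Redfield and P\'olya (see Harary and Palmer \cite[chapter 4]{hp}) gives
\begin{equation}\label{e-polya}
 u_n=\sum_{\lambda\vdash n}\frac{2^{q(\lambda)}}{z_\lambda},
 \qquad
 q(\lambda)=\sum_i\lfloor\lambda_i/2\rfloor+\sum_{i<j}\gcd(\lambda_i,\lambda_j),
\end{equation}
where $n!/z_\lambda$ is the number of permutations of cycle type $\lambda$. The sum has $e^{\Theta(\sqrt n)}$ terms, and Wilf \cite{wilf} asked whether $u_n$ can be computed in time polynomial in $n$. The expected answer is no \cite{pak-icm}.

Pak \cite{pak} raised the more basic question of whether $u_n$ has a combinatorial interpretation, in the following exact sense. A sequence $f(n)$ is \emph{in} \#P if $f(n)=|W_n|$, where $W_n$ is a set of binary strings of length polynomial in $n$, and one algorithm decides membership in $W_n$ in time polynomial in $n$. It is \emph{in} GapP if it is a difference of two such sequences \cite{ffk}. Burnside's lemma shows that $n!\,u_n$ is in \#P, but the division by $n!$ has no evident meaning for the sets $W_n$. A polynomial-time canonical form for graphs would settle the question, but the best bound we know of is Babai's quasipolynomial one \cite{babai}. To our knowledge $u_n$ was not even known to be in GapP.

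For tree-like graphs there is a classical way to avoid dividing. One roots the graph in several ways and attaches signs, so that the dissimilar rootings of each graph add up to one. Otter \cite{otter} did this for trees, and identities of this kind are now called dissymmetry theorems (see \cite[chapter 4]{bll}). Gainer-Dewar \cite{gainer} and Gainer-Dewar and Gessel \cite{gg} used them to count unlabeled $k$-trees. These theorems all depend on the center of a tree, and a general graph has no center.

Here we root a graph at an object that ignores its edges, a \emph{tower} of nested cycles on its vertices. This gives a dissymmetry theorem for every finite structure (Theorem~\ref{t-diss}). A tower has a solvable automorphism group, so a graph rooted at a tower has a canonical form that can be computed in polynomial time. It follows that the number of unlabeled structures in \emph{any} class recognizable in polynomial time is in GapP (Theorem~\ref{t-gap}).

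To remove the minus signs, we apply the dissymmetry theorem only to a very small set of exceptional graphs, and cancel the negative terms against an explicit family of other graphs. The result is our main theorem, Theorem~\ref{t-main}: \emph{$u_n$ is in} \#P. The same holds for connected and for $k$-connected graphs. We do not settle Wilf's question, though we show in Proposition~\ref{p-time} that $u_n$ can be computed in time $e^{o(\sqrt n)}$.

We then turn to chordal graphs, which include the $k$-trees for all $k$. Labeled chordal graphs were counted by Wormald \cite{wormald}, and in polynomial time by H\'ebert-Johnson, Lokshtanov, and Vigoda \cite{hlv}. Chordal graphs of bounded clique number have been treated in \cite{cdnr} (labeled) and \cite{cr} (unlabeled). H\'ebert-Johnson and Lokshtanov \cite{hl} showed how to sample unlabeled chordal graphs, but we know of no earlier way to count them in subexponential time. A second dissymmetry theorem, in which the roots are cliques, gives two functional equations that count them in time $e^{O(\sqrt n)}$ (Theorem~\ref{t-chordal}). Table~\ref{ta-numbers} shows the first values of these sequences, taken from \cite[A000088, A048193, A048192]{oeis}.

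\begin{table}[ht]
\centering
\begin{tabular}{l|*{8}r}
\toprule
$n$ & 1&2&3&4&5&6&7&8\\
\midrule
all graphs & 1&2&4&11&34&156&1044&12346\\
chordal & 1&2&4&10&27&94&393&2119\\
connected chordal & 1&1&2&5&15&58&272&1614\\
\bottomrule
\end{tabular}
\medskip
\caption{Unlabeled graphs with $n$ vertices}
\label{ta-numbers}
\end{table}

\section{Enumerative lemmas}

We collect here three known tools. The first is Burnside's lemma twisted by a character.

\begin{lemma}\label{l-burnside}
Let a finite group $\Gamma$ act on a finite set $S$. For each $s\in S$ let $\psi_s$ be a homomorphism from the stabilizer $\Gamma_s$ to $\mathbb C^\times$, and suppose that $\psi_{hs}(hgh^{-1})=\psi_s(g)$ for all $h\in\Gamma$. Then the number of orbits on which $\psi_s$ is trivial is
\[
 \frac1{|\Gamma|}\sum_{g\in\Gamma}\ \sum_{s:\,gs=s}\psi_s(g).
\]
\end{lemma}

\begin{proof}
The sum of $\psi_s$ over $\Gamma_s$ is $|\Gamma_s|$ if $\psi_s$ is trivial and is zero otherwise, and the orbit of $s$ has $|\Gamma|/|\Gamma_s|$ elements.
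\end{proof}

The second is \cite[Lemma 2]{gg}. It is used only in section~\ref{s-chordal}.

\begin{lemma}\label{l-ms}
Let a finite group act on a set $S$ whose elements are weighted by monomials $x^iy^j$ with $i\ge1$. Suppose that the action preserves weights and that each weight occurs finitely often. Let $\fix_g(x,y)$ be the total weight of the elements fixed by $g$. Then the total weight of the finite multisets of elements of $S$ fixed by $g$ is
\[
 \exp\biggl(\sum_{m\ge1}\frac{\fix_{g^m}(x^m,y^m)}m\biggr).
\]
\end{lemma}

The third consists of two algorithms. A \emph{canonical form} assigns to each object a member of its orbit that depends only on the orbit.

\begin{lemma}\label{l-alg}
\textup{(a)} Given generators of a solvable group $H\le\S_m$ and a word of length $m$, one can compute in polynomial time a canonical form of the word under $H$, and generators of its stabilizer in $H$.

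\textup{(b)} A canonical form of a vertex-colored graph with $s$ vertices, and a numbering of the vertices that produces it, can be computed in time $2^{O(s)}$.
\end{lemma}

Part (a) is due to Babai and Luks \cite{bl}, building on Luks \cite{luks} and on the polynomial bound of P\'alfy and Wolf for the order of a primitive solvable group. Part (b) is a weak form of the bounds in \cite{bl} and \cite{babai}.

\section{Towers}

Let $g$ and $\tau$ be commuting permutations of a finite set, so that $g$ permutes the cycles of $\tau$. Choose a base point $b_c$ in each cycle $c$ of $\tau$, and define $a_c$ modulo $|c|$ by $g(b_c)=\tau^{a_c}(b_{gc})$. The \emph{twist} of $g$ along $\tau$ is
\[
 \psi(\tau,g)=\prod_c\exp(2\pi i\,a_c/|c|).
\]
Moving $b_c$ one step forward adds 1 to $a_c$ and subtracts 1 from $a_{g^{-1}c}$, so the twist does not depend on the base points. Since $a_c(gh)=a_{hc}(g)+a_c(h)$, the map $g\mapsto\psi(\tau,g)$ is a homomorphism on the centralizer of $\tau$.

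The next lemma is a form of Thrall's decomposition \cite{thrall} of the regular representation. Its proof by necklaces follows Gessel and Reutenauer \cite{gr}.

\begin{lemma}\label{l-thrall}
For $g\in\S_n$, the sum of $\psi(\tau,g)$ over all $\tau$ that commute with $g$ is $n!$ if $g=1$ and is $0$ otherwise.
\end{lemma}

\begin{proof}
Call the sum $R(g)$; it is a class function. Color the points of $[n]$ in any way, and let $\Gamma$ be the group of color-preserving permutations, acting on $\S_n$ by conjugation. An orbit is a multiset of colored necklaces. By Lemma~\ref{l-burnside}, the average of $R$ over $\Gamma$ counts the orbits of those $\tau$ on whose stabilizer the twist is trivial.

If some necklace of $\tau$ has a nontrivial rotational symmetry, then rotating that necklace alone has twist different from 1. If none has, then each cycle has a unique base point from which its colors read lexicographically least. The stabilizer sends base points to base points, so its twist is trivial. Thus we are counting multisets of Lyndon words with a given total number of letters of each color. Every word factors uniquely into weakly decreasing Lyndon words, so there are $n!/|\Gamma|$ of these multisets.

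The character of the regular representation also has average $n!/|\Gamma|$ over $\Gamma$. A class function is determined by these averages, because the permutation characters of Young subgroups span the class functions.
\end{proof}

A \emph{tower} of \emph{height} $j\ge0$ on a nonempty finite set $V=V_0$ is a sequence
\[
 T=(\tau_1,\dots,\tau_j,<),
\]
where $\tau_i$ is a permutation of $V_{i-1}$ other than the identity, $V_i$ is the set of cycles of $\tau_i$, and $<$ is a linear order on $V_j$. The \emph{sign} of $T$ is $(-1)^j$. Since $|V_i|<|V_{i-1}|$, we have $j<|V|$. We call the elements of $V_i$ the \emph{nodes} at level $i$, and the members of a cycle its \emph{children}.

An automorphism of $T$ is a permutation $g=g_0$ of $V$ such that each $g_{i-1}$ commutes with $\tau_i$, where $g_i$ is the permutation induced on $V_i$, and such that $g_j$ is the identity. Its twist is
\[
 \psi_T(g)=\prod_{i=1}^j\psi(\tau_i,g_{i-1}),
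\]
and $\psi_T$ is a homomorphism on $\Aut(T)$.

We will encode towers by words. Call a tower on $[n]$ \emph{standard} if the points below each node form an interval, each cycle runs through its children from left to right, and $<$ is the order from left to right. The \emph{word} of a standard tower is $w_1\cdots w_{n-1}$, where $w_a$ is the least level at which $a$ and $a+1$ lie below a common node, and $w_a=n$ if there is no such level. The word determines the tower. Each node has its own word, the factor lying between its first and last points. At level $i$ it consists of the words of the children, separated by the letter $i$. A standard tower is \emph{normal} if, at every node, no rotation of the sequence of children gives a lexicographically smaller word.

\begin{lemma}\label{l-normal}
Every tower on $[n]$ is isomorphic to exactly one normal tower. The group $\Aut(T)$ is solvable. For a normal tower $T$, generators of $\Aut(T)$ can be found in polynomial time.
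\end{lemma}

\begin{proof}
Working up from level 1, choose at each node a first child that makes its word least, and then number the points from left to right. This gives a normal tower. By induction on the level, two normal nodes at the same level are isomorphic if and only if they have the same word. This proves uniqueness. The same induction shows that $\Aut(T)$ is generated by the rotations of the children of a single node that preserve the word of that node.

Let $H_i$ be the group of automorphisms that act trivially on $V_i$. Then $H_0$ is trivial, $H_j=\Aut(T)$, and $H_i/H_{i-1}$ embeds in the product of the rotation groups of the cycles of $\tau_i$. So $\Aut(T)$ is solvable.
\end{proof}

\section{A dissymmetry theorem}

Let $G$ be a graph, or any other structure, on a nonempty finite set $V$. We say that a tower $T$ on $V$ is \emph{primitive} for $G$ if $\psi_T$ is trivial on $\Aut(T)\cap\Aut(G)$. Two towers are \emph{similar} if an automorphism of $G$ takes one to the other. For a single cycle of length 2 or 3, primitivity is the condition that defines Otter's non-symmetry edges and the nonsymmetry triangles of \cite[section 7]{gg}.

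\begin{theorem}\label{t-diss}
For every structure $G$, the number of dissimilar primitive towers of even height is one more than the number of dissimilar primitive towers of odd height.
\end{theorem}

\begin{proof}
For a permutation $g$ of $V$, let $\chi(g)$ be the sum of $\operatorname{sign}(T)\psi_T(g)$ over all towers $T$ fixed by $g$. By Lemma~\ref{l-burnside}, the difference in question is the average of $\chi$ over $\Aut(G)$. We show by induction on $n=|V|$ that $\chi(g)=1$ for every $g$.

Let $\rho(g)$ be $n!$ if $g=1$ and $0$ otherwise. The towers of height 0 are the linear orders, and they contribute $\rho(g)$. Any other tower fixed by $g$ consists of a permutation $\tau\ne1$ commuting with $g$, together with a tower on the cycles of $\tau$ that is fixed by $g_1$. There are fewer than $n$ cycles, so $\chi(g_1)=1$. By Lemma~\ref{l-thrall},
\[
 \chi(g)=\rho(g)-\sum_{\tau\ne1}\psi(\tau,g)=\rho(g)-\bigl(\rho(g)-1\bigr)=1.\qedhere
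\]
\end{proof}

As an identity of characters, $\chi=1$ is not new in substance. It inverts Thrall's decomposition, and it can be read as an Euler characteristic in the Koszul duality of commutative and Lie algebras \cite{gk}. It is also an explicit identity of the kind provided by Brauer's induction theorem. What we need is that its terms can be recognized efficiently.

A graph on $[n]$ is a word indexed by pairs, and $\S_n$ acts by permuting the positions. A \emph{certificate} is a pair $(T,G)$ such that $T$ is a normal tower on $[n]$, $G$ is a graph on $[n]$ that equals its canonical form under $\Aut(T)$, and $T$ is primitive for $G$. Its sign is the sign of $T$. Certificates can be recognized in polynomial time. Indeed, Lemmas \ref{l-normal} and \ref{l-alg}(a) give the canonical form and generators of $\Aut(T)\cap\Aut(G)$, and it is enough to test the twist on these generators.

By a \emph{class} we always mean one that is closed under isomorphism.

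\begin{theorem}\label{t-gap}
For any class $\cC$ of graphs, the number of unlabeled graphs in $\cC$ with $n$ vertices is the sum of the signs of the certificates $(T,G)$ on $[n]$ with $G\in\cC$. If $\cC$ can be recognized in polynomial time, this number is in \textup{GapP}. The same holds for structures with any fixed finite set of relations and operations.
\end{theorem}

\begin{proof}
Each isomorphism class of pairs $(T,G)$ with $T$ primitive for $G$ contains exactly one certificate. The isomorphism classes of pairs in which $G$ is isomorphic to a given $G_0$ correspond to the similarity classes of towers for $G_0$. So by Theorem~\ref{t-diss} each unlabeled graph contributes 1. For other structures we use words indexed by tuples instead of pairs.
\end{proof}

Thus the numbers of unlabeled posets, triangle-free graphs, semigroups, and quasigroups on $n$ points are all in GapP.

For example, when $n=3$ the normal towers have the words $33$, $11$, $13$, $31$, and $12$, and heights $0$, $1$, $1$, $1$, and $2$. The first occurs in eight certificates and each of the others in two, so $u_3=8-2-2-2+2=4$.

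\section{Counting unlabeled graphs}

We now remove the signs. In this section $\lg$ is the logarithm to base 2, and $n$ is assumed to be sufficiently large.

Given distinct vertices $v_1,\dots,v_{100}$ of a graph, give each its own color and give all other vertices one further color. Then repeatedly split the color classes according to the number of neighbors that a vertex has in each class, ordering the new colors lexicographically, until nothing changes. We call the result the \emph{stable coloring}. It is computed in polynomial time and respects isomorphisms, and vertices of the same color have equally many neighbors in each class.

A graph on $n$ vertices is \emph{tame} if, for some choice of $v_1,\dots,v_{100}$, at most $100\lg n$ vertices lie in classes with more than one element. Otherwise it is \emph{wild}.

\begin{lemma}\label{l-tame}
Tame graphs can be recognized, and put in canonical form under $\S_n$, in polynomial time.
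\end{lemma}

\begin{proof}
Try every choice of $v_1,\dots,v_{100}$. For each choice that shows the graph to be tame, apply Lemma~\ref{l-alg}(b) to the colored subgraph on the classes with more than one element. This takes time $2^{O(\lg n)}$. Number all the vertices in order of color, breaking ties by the numbering just found. Adjacency to a singleton class depends only on color, so the renumbered graph depends only on the isomorphism class of $(G,v_1,\dots,v_{100})$. The lexicographically least of the renumbered graphs is a canonical form.
\end{proof}

That refinement succeeds for almost all graphs goes back to Babai, Erd\H os, and Selkow \cite{bes} and Babai and Ku\v cera \cite{bk}. We need the exceptions to be far rarer than one in $n!$, and we need an explicit code for them.

\begin{lemma}\label{l-wild}
The wild graphs on $[n]$ can be encoded injectively by strings of
$\lfloor\binom n2-3n\lg n\rfloor$ bits, with encoding and decoding in polynomial time.
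\end{lemma}

\begin{proof}
For a vertex $v$ and a set $X$ not containing $v$, the \emph{row} $(v,X)$ is the string of $|X|$ bits that records the neighbors of $v$ in $X$. If we know the number $a$ of ones in a row, we may replace the row by its rank among the strings with $a$ ones. This takes $\lceil\lg\binom{|X|}a\rceil$ bits, and ranks can be computed and inverted in polynomial time.

There will be three cases. In each, the code lists the case, a description of some disjoint rows, all bits of the graph outside these rows, and finally a shortened form of the rows, padded with zeros. We must show that at least $3n\lg n$ bits are saved.

Let $G$ be wild and let $Y_0=[n]$. For $i=1,\dots,100$, let $v_i$ be the least vertex of $Y_{i-1}$ that has between $|Y_{i-1}|/4$ and $3|Y_{i-1}|/4$ neighbors in $Y_{i-1}$, if there is one. Let $X_i$ be the set of these neighbors, and let $Y_i=Y_{i-1}\setminus X_i$. Then $|X_i|$ and $|Y_i|$ are at least $n/4^i$. The $v_i$ are distinct, since $v_i$ has no neighbors in $Y_i$.

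\emph{Case 1: some $v_i$ does not exist.} Put $Y=Y_{i-1}$, let $Y'$ consist of its first $\lfloor|Y|/10\rfloor$ vertices, and let $Z=Y\setminus Y'$. For $v\in Y'$, the row $(v,Z)$ has either fewer than $|Y|/4\le0.28|Z|$ ones or fewer than that many zeros. So its number of ones and its rank together take at most $0.9|Z|+O(\lg n)$ bits. Describing $Y$ takes $n$ bits, and we save $\Omega(n^2)$ bits in all.

From now on suppose that all the $v_i$ exist. The sets $X_i$ are disjoint, and each is a union of classes of the stable coloring for $v_1,\dots,v_{100}$. The \emph{profile} of $v\in X_1$ is the list of its numbers of neighbors in $X_2,\dots,X_{100}$. Let $S$ be the set of vertices of $X_1$ whose profile is shared by no other vertex of $X_1$.

\emph{Case 2: $|S|<n/8$.} Since $|X_1|\ge n/4$, at least $n/16$ vertices $v\in X_1$ are not the least vertex $v'$ with their profile. For each such $v$ we record $v'$ and replace the 99 rows $(v,X_i)$, $i\ge2$, by their ranks. The rows of $v'$ are left unchanged, so the decoder knows the numbers of ones. Since $\binom ma\le2^m/\sqrt m$, each such $v$ saves at least $(99/2-1)\lg n-O(1)$ bits. Describing the sets $X_i$ and the set of these vertices $v$ takes $O(n)$ bits. The total saving is at least $(48.5/16)\,n\lg n-O(n)$, which exceeds $3n\lg n$.

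\emph{Case 3: $|S|\ge n/8$.} Each vertex of $S$ forms a class of the stable coloring by itself. Because $G$ is wild, more than $50\lg n$ vertices $v$ are not the least vertex $v'$ of their class. Such $v$ and $v'$ lie outside $S$ and have the same neighbors in $S$. We record $v$ and $v'$ and omit the row $(v,S)$, which saves at least $n/8-O(\lg n)$ bits. Describing $S$ takes $n$ bits, so the total saving is at least $6n\lg n$.
\end{proof}

Next we construct the graphs against which the negative certificates will be canceled. A vertex is \emph{dominating} if it is adjacent to all the others.

\begin{lemma}\label{l-reserved}
Fix $k\ge0$, and let $b=\binom m2$, where $m=n-\lceil\lg n\rceil-k-3$. There is a class of graphs, recognizable in polynomial time, that has exactly $2^b$ unlabeled members with $n$ vertices, each with $k$ dominating vertices.
\end{lemma}

\begin{proof}
Let $t=\lceil\lg n\rceil$. Take any graph on vertices $y_1,\dots,y_m$, a path $x_0x_1\cdots x_t$, and an edge $pq$. Join $q$ and $x_0$ to every $y_j$. For $1\le i\le t$, join $x_i$ to $y_j$ when the coefficient of $2^{t-i}$ in the binary expansion of $j$ is 1. The result has no dominating vertex. Now add $k$ dominating vertices.

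The names of the original vertices can be recovered from any isomorphic copy. After the dominating vertices are deleted, $p$ is the only vertex of degree 1. It determines $q$, the set of the $y_j$, and the path. The end of the path that is adjacent to every $y_j$ is $x_0$, and the neighbors of $y_j$ on the path determine $j$. So the class can be recognized in polynomial time, and the $2^b$ graphs on $y_1,\dots,y_m$ give nonisomorphic members.
\end{proof}

We call these graphs \emph{reserved}. We can now prove the main result.

\begin{theorem}\label{t-main}
The number $u_n$ of unlabeled graphs with $n$ vertices is in \sP. More generally, let $\cC$ be a class of graphs that is recognizable in polynomial time and that contains, for some fixed $k\ge0$, all sufficiently large graphs with $k$ dominating vertices. Then the number of unlabeled graphs in $\cC$ with $n$ vertices is in \sP.
\end{theorem}

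\begin{proof}
The values for finitely many $n$ can be built into the algorithm, so let $n$ be large. Divide $\cC$ into three classes: the reserved graphs, the tame graphs that are not reserved, and the wild graphs that are not reserved. All three can be recognized in polynomial time.

Let $D$ be the set of canonical forms, from Lemma~\ref{l-tame}, of the graphs on $[n]$ in the second class. Let $E^+$ and $E^-$ be the sets of positive and negative certificates $(T,G)$ on $[n]$ with $G$ in the third class. By Lemma~\ref{l-reserved} and Theorem~\ref{t-gap}, the number we want is
\begin{equation}\label{e-main}
 |D|+|E^+|+\bigl(2^b-|E^-|\bigr).
\end{equation}
Membership in $D$, $E^+$, and $E^-$ is decidable in polynomial time.

Encode $(T,G)\in E^-$ by the word of $T$ followed by the code of $G$ from Lemma~\ref{l-wild}. This takes at most
\[
 (n-1)\lceil\lg n\rceil+\binom n2-3n\lg n\le\binom n2-2n\lg n+n
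\]
bits, while $b\ge\binom n2-n\lg n-(k+4)n$. So after padding with zeros we have an injection of $E^-$ into $\{0,1\}^b$. We can decide in polynomial time whether a string is in the image: we try to decode it, test whether the result is in $E^-$, and check that encoding it again gives the same string.

Let $F$ be the set of strings in $\{0,1\}^b$ that are not in the image. Then the disjoint union of $D$, $E^+$, and $F$ can be recognized in polynomial time, and its size is \eqref{e-main}.
\end{proof}

The theorem applies, for example, to $k$-connected graphs for each fixed $k$, and to graphs of diameter at most 2. We have not tried to lower the exponent of the polynomial. The proof does not give a canonical form for wild graphs, since the set it constructs has the right size but does not contain one representative of each graph.

We close this section by returning to Wilf's question. Although \eqref{e-polya} has $e^{\Theta(\sqrt n)}$ terms, they need not be added one at a time.

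\begin{proposition}\label{p-time}
Let $L=\exp\sqrt{\ln n\ln\ln n}$. Then $u_n$ can be computed in time at most $\exp\bigl(\sqrt n\,L^{-1/4+o(1)}\bigr)$.
\end{proposition}

\begin{proof}
Let $a_m$ be the multiplicity of $m$ in $\lambda$, and let $N_d$ be the number of parts divisible by $d$. Since $\gcd(m,m')$ is the sum of Euler's function $\varphi$ over the common divisors of $m$ and $m'$, the term of \eqref{e-polya} indexed by $\lambda$ is
\[
 \prod_m\frac{2^{a_m\lfloor m/2\rfloor}}{m^{a_m}a_m!}\ \prod_d2^{\varphi(d)\binom{N_d}2}.
\]
Put $y=L^{1/2}$ and $M=\sqrt{ny}$. There are at most $n/M$ parts larger than $M$, and we try all $n^{O(n/M)}$ choices for them. Each choice fixes the factors with $m>M$ or $d>M$.

Place two integers in $[1,M]$ in the same group if they agree after all prime factors up to $y$ are removed. A group has at most $\Psi$ members, where $\Psi$ is the number of integers up to $M$ with no prime factor above $y$. If $M/y<d\le M$, then all multiples of $d$ up to $M$ lie in the group of $d$. So the factor for such a $d$ is determined by the large parts and the multiplicities in one group.

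We therefore process the groups in turn, trying all $n^{O(\Psi)}$ choices of multiplicities in each. We keep one partial sum for each value of the total size so far and of the current list $(N_d)_{d\le M/y}$. The factors with $d\le M/y$ are inserted at the end. All numbers have polynomially many digits, so the total time is $n^{O(n/M+M/y+\Psi)}$.

By the theorem of Canfield, Erd\H os, and Pomerance \cite{cep}, $\Psi=Mv^{-(1+o(1))v}$ with $v=\ln M/\ln y$. Hence $\Psi=ML^{-1/2+o(1)}$, and each of the three terms in the exponent is $\sqrt n\,L^{-1/4+o(1)}$.
\end{proof}

\section{Counting chordal graphs}\label{s-chordal}

For special classes we can hope for a dissymmetry theorem whose rooted graphs decompose, and hence for a generating function. A graph is \emph{chordal} if it has no induced cycle of length four or more. We use two standard facts (see Dirac \cite{dirac}). Gluing chordal graphs along a clique gives a chordal graph. A chordal graph that is not complete has two nonadjacent \emph{simplicial} vertices, that is, vertices whose neighbors form a clique.

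Fix $k$, which may be $\infty$. For a set $K$ of at most $k+1$ vertices, possibly empty, a \emph{$K$-graph} is a chordal graph in which $K$ is a clique and no clique has more than $k+1$ vertices. Its weight is $x^iy^j$, where $i$ is the number of vertices outside $K$ and $j$ is the number of edges not contained in $K$. A $K$-graph $G$ is \emph{full} if $G-K$ is nonempty and connected and every vertex of $K$ has a neighbor in it.

\begin{lemma}\label{l-clique}
Let $G$ be a full $K$-graph and let $g$ be an automorphism of $G$ with $gK=K$. Then
\[
 \sum_Q(-1)^{c(Q)-1}=1,
\]
where $Q$ runs over the nonempty $g$-invariant sets of vertices outside $K$ for which $K\cup Q$ is a clique, and $c(Q)$ is the number of cycles of $g$ on $Q$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the simplicial complex of all sets $Q$ outside $K$ for which $K\cup Q$ is a clique. We show by induction that $\Delta$ is contractible. If $G$ is complete, then $\Delta$ is a nonempty simplex.

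Otherwise $G$ has a simplicial vertex $v\notin K$, and $G-K$ has at least two vertices. So $v$ has a neighbor $u\notin K$. Since $u$ is adjacent to all other neighbors of $v$, the graph $G-v$ is full. If $v$ is not a vertex of $\Delta$, deleting it does not change $\Delta$. If it is, its link is the nonempty simplex formed by its neighbors outside $K$, so $\Delta$ deformation retracts onto the complex of $G-v$.

By the Hopf trace formula, the alternating sum of the traces of $g$ on the chain groups of $\Delta$ is 1. An invariant simplex $Q$ has dimension $|Q|-1$, and $g$ multiplies its orientation by $(-1)^{|Q|-c(Q)}$.
\end{proof}

An \emph{unlabeled} $K$-graph is a $K$-graph up to isomorphisms that fix $K$ pointwise. Permutations of $K$ act on unlabeled $K$-graphs. For a permutation $\pi$ of $K$ of cycle type $\lambda$, let $A_\lambda$ be the total weight of the unlabeled $K$-graphs fixed by $\pi$, and let $P_\lambda$ be the total weight of the full ones fixed by $\pi$. Thus $A_\varnothing$ counts unlabeled chordal graphs and $P_\varnothing$ counts the connected ones.

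We write $|\lambda|$ and $\ell(\lambda)$ for the sum and the number of the parts of $\lambda$, and $\lambda\cup\mu$ for the partition with the parts of both $\lambda$ and $\mu$. The cycle type of $\pi^m$ is $\lambda^m$. Finally, $\binom\lambda\mu=\prod_i\binom{l_i}{m_i}$, where $l_i$ and $m_i$ are the multiplicities of $i$ in $\lambda$ and $\mu$. This is the number of $\pi$-invariant subsets of $K$ on which $\pi$ has type $\mu$.

\begin{theorem}\label{t-chordal}
The series $A_\lambda$ and $P_\lambda$, for $|\lambda|\le k+1$, are determined by
\begin{subequations}
\begin{align}
 A_\lambda&=\exp\biggl(\sum_{m\ge1}\frac1m\sum_\mu\binom{\lambda^m}{\mu}P_\mu(x^m,y^m)\biggr),\label{e-A}\\
 A_\lambda P_\lambda&=\sum_{\mu\ne\varnothing}\frac{(-1)^{\ell(\mu)-1}}{z_\mu}\,
 x^{|\mu|}y^{|\lambda||\mu|+\binom{|\mu|}2}A_{\lambda\cup\mu},\label{e-P}
\end{align}
\end{subequations}
where in \eqref{e-P} we require $|\lambda|+|\mu|\le k+1$. The number of unlabeled chordal graphs with $n$ vertices, with or without a given number of edges and a given clique number, can be computed in time $e^{O(\sqrt n)}$.
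\end{theorem}

\begin{proof}
In a $K$-graph $G$, each component of $G-K$ has a set of neighbors $S\subseteq K$, and together with $S$ it forms a full $S$-graph. Conversely, any such pieces can be glued to $K$. So an unlabeled $K$-graph is a multiset of pairs, each consisting of a set $S\subseteq K$ and an unlabeled full $S$-graph. The pairs fixed by $\pi^m$ have total weight $\sum_\mu\binom{\lambda^m}\mu P_\mu$, and \eqref{e-A} follows from Lemma~\ref{l-ms}.

For \eqref{e-P} we label the vertices outside $K$. Consider pairs $(G,g)$, where $G$ is a $K$-graph on $K\sqcup[i]$ and $g$ is an automorphism of $G$ that restricts to $\pi$. An unlabeled $K$-graph gives $i!$ such pairs if it is fixed by $\pi$, and none otherwise. Hence $A_\lambda$ is the exponential generating function for these pairs, and $P_\lambda$ is that for the pairs in which $G$ is full.

The product $A_\lambda P_\lambda$ therefore counts pairs $(G,g)$ with a distinguished $g$-invariant component of $G-K$ whose set of neighbors is all of $K$. Apply Lemma~\ref{l-clique} to this component. We find that $A_\lambda P_\lambda$ counts, with sign $(-1)^{c(Q)-1}$, the triples $(G,g,Q)$ in which $Q$ is a nonempty $g$-invariant set outside $K$ and $K\cup Q$ is a clique. The distinguished component need not be recorded, since it is the one that contains $Q$.

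Suppose that $g$ has cycle type $\mu$ on $Q$. Then $Q$, with this permutation and its edges within $K\cup Q$, contributes $x^{|\mu|}y^{|\lambda||\mu|+\binom{|\mu|}2}/z_\mu$. The rest of the triple is a $(K\cup Q)$-graph with an automorphism that restricts to a given permutation of type $\lambda\cup\mu$. This proves \eqref{e-P}.

By \eqref{e-P}, $P_\lambda$ has no constant term, and its coefficient of $x^i$ is determined by coefficients of lower powers of $x$ in the series $A$ and $P$. Then \eqref{e-A} gives the coefficients of $x^i$ in the series $A$. To find $A_\varnothing$ up to $x^n$ we need the series indexed by $\lambda$ only up to $x^{n-|\lambda|}$. There are $e^{O(\sqrt n)}$ partitions of size at most $n$, and the coefficients have polynomially many digits, so the time is $e^{O(\sqrt n)}$. A given clique number is obtained by subtracting the results for two consecutive values of $k$.
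\end{proof}

If we take $g$ to be the identity throughout, the same proof counts labeled chordal graphs. For $y=1$ and $k=\infty$, the exponential generating functions $a_j$ and $p_j$ for $K$-graphs and full $K$-graphs with $|K|=j$ satisfy
\[
 a_j=\exp\biggl(\sum_{i=0}^j\binom jip_i\biggr),\qquad
 a_jp_j=\sum_{r\ge1}(-1)^{r-1}\frac{x^r}{r!}\,a_{j+r}.
\]
These give the number of labeled chordal graphs on $n$ vertices in $O(n^3)$ arithmetic operations. The algorithm of \cite{hlv} uses $O(n^7)$.

\section{Counting trees and $k$-trees}

We finish with some special cases of Theorem~\ref{t-chordal}. First take $k=1$ and $y=1$, so that the graphs are forests. Then $P_{1,1}=P_2=0$. With $C=A_1/A_\varnothing$, equation \eqref{e-A} gives
\[
 C=\exp\biggl(\sum_{m\ge1}\frac{P_1(x^m)}m\biggr),\qquad
 A_{1,1}=A_\varnothing\,C(x)^2,\qquad A_2=A_\varnothing\,C(x^2).
\]
Equation \eqref{e-P} then gives $P_1=xC$ and
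\[
 P_\varnothing=xC(x)-\frac{x^2}2\bigl(C(x)^2-C(x^2)\bigr),
\]
which is Otter's formula for trees counted by vertices.

For finite $k$, a chordal graph with $n\ge k$ vertices and no clique of size $k+2$ has at most $kn-\binom{k+1}2$ edges, with equality exactly for $k$-trees. So the numbers found in \cite{gainer,gg} are the coefficients of $x^ny^{kn-\binom{k+1}2}$ in $P_\varnothing$.

Finally take $k=\infty$ and $y=1$. Writing $\ell=\ell(\lambda)$ and $\ell'=\ell(\lambda^2)$, we find
\[
 P_\lambda=x+2^\ell x^2+\Bigl(2\cdot3^\ell-2^\ell+\tfrac12\bigl(4^\ell+2^{\ell'}\bigr)\Bigr)x^3+\cdots.
\]
Further substitution gives $P_1=x+2x^2+7x^3+30x^4+\cdots$ and
\[
 P_\varnothing=x+x^2+2x^3+5x^4+15x^5+\cdots,
\]
in agreement with the last row of Table~\ref{ta-numbers}.

\begin{thebibliography}{99}

\bibitem{babai} L. Babai, \emph{Canonical form for graphs in quasipolynomial time: preliminary report}, Proc. 51st ACM STOC (2019), 1237--1246.

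\bibitem{bes} L. Babai, P. Erd\H os, and S. M. Selkow, \emph{Random graph isomorphism}, SIAM J. Comput. \textbf{9} (1980), 628--635.

\bibitem{bk} L. Babai and L. Ku\v cera, \emph{Canonical labelling of graphs in linear average time}, Proc. 20th IEEE FOCS (1979), 39--46.

\bibitem{bl} L. Babai and E. M. Luks, \emph{Canonical labeling of graphs}, Proc. 15th ACM STOC (1983), 171--183.

\bibitem{bll} F. Bergeron, G. Labelle, and P. Leroux, \emph{Combinatorial Species and Tree-like Structures}, Cambridge University Press, 1998.

\bibitem{cep} E. R. Canfield, P. Erd\H os, and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.

\bibitem{cdnr} J. Castellv\'i, M. Drmota, M. Noy, and C. Requil\'e, \emph{Chordal graphs with bounded tree-width}, arXiv:2301.00194.

\bibitem{cr} J. Castellv\'i and C. Requil\'e, \emph{Enumeration of unlabelled chordal graphs with bounded tree-width}, 2024.

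\bibitem{dirac} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem{ffk} S. A. Fenner, L. J. Fortnow, and S. A. Kurtz, \emph{Gap-definable counting classes}, J. Comput. System Sci. \textbf{48} (1994), 116--148.

\bibitem{gainer} A. Gainer-Dewar, \emph{$\Gamma$-species and the enumeration of $k$-trees}, Electron. J. Combin. \textbf{19} (2012), no.~4, P45.

\bibitem{gg} A. Gainer-Dewar and I. M. Gessel, \emph{Counting unlabeled $k$-trees}, J. Combin. Theory Ser. A \textbf{126} (2014), 177--193.

\bibitem{gr} I. M. Gessel and C. Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A \textbf{64} (1993), 189--215.

\bibitem{gk} V. Ginzburg and M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{hp} F. Harary and E. M. Palmer, \emph{Graphical Enumeration}, Academic Press, 1973.

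\bibitem{hl} \'U. H\'ebert-Johnson and D. Lokshtanov, \emph{Sampling unlabeled chordal graphs in expected polynomial time}, arXiv:2501.05024.

\bibitem{hlv} \'U. H\'ebert-Johnson, D. Lokshtanov, and E. Vigoda, \emph{Counting and sampling labeled chordal graphs in polynomial time}, arXiv:2308.09703.

\bibitem{luks} E. M. Luks, \emph{Isomorphism of graphs of bounded valence can be tested in polynomial time}, J. Comput. System Sci. \textbf{25} (1982), 42--65.

\bibitem{oeis} OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences}, oeis.org.

\bibitem{otter} R. Otter, \emph{The number of trees}, Ann. of Math. (2) \textbf{49} (1948), 583--599.

\bibitem{pak-icm} I. Pak, \emph{Complexity problems in enumerative combinatorics}, Proc. International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem{pak} I. Pak, \emph{What is a combinatorial interpretation?}, arXiv:2209.06142.

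\bibitem{thrall} R. M. Thrall, \emph{On symmetrized Kronecker powers and the structure of the free Lie ring}, Amer. J. Math. \textbf{64} (1942), 371--388.

\bibitem{wilf} H. S. Wilf, \emph{What is an answer?}, Amer. Math. Monthly \textbf{89} (1982), 289--292.

\bibitem{wormald} N. C. Wormald, \emph{Counting labelled chordal graphs}, Graphs Combin. \textbf{1} (1985), 193--200.

\end{thebibliography}

\end{document}
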